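\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\loc{\mathrm{loc}}
\newcommand\Neu{\mathrm{Neu}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of $H^3$ propagation for logNLS]{A short proof of the propagation of $H^3$ regularity for the logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chauleur and Ferriere proved that odd solutions of the one-dimensional logarithmic Schr\"odinger equation with Neumann boundary conditions stay in $H^3$ as long as their only zero is a simple one at the origin, and that such a zero rules out $H^s$ regularity for $s>\frac72$. We give short proofs of both theorems. The first follows from one energy estimate for the difference of two solutions, closed by Hardy's inequality. The second follows by dividing the equation by $x\log x^2$, which also covers $s=\frac72$. As a complement, we show that $H^s$ regularity is propagated for $3<s<\frac72$.
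\end{abstract}

\maketitle

\section{Introduction}

This note is about the regularity of solutions to
\begin{equation}\label{logNLS}\tag{logNLS}
i\partial_t u+\Delta u=\lambda u\log|u|^2,\qquad u(0)=\varphi,
\end{equation}
where $\lambda\in\R\setminus\{0\}$, $t\in\R$, and $x$ ranges over $\Omega=\R$ or $\Omega=(-a,a)$.
\medskip

The model goes back to \textsc{Bia{\l}ynicki-Birula} and \textsc{Mycielski}~\cite{BM}; see \textsc{Carles}~\cite{Carles} for a survey. Its nonlinearity $f(z)=z\log|z|^2$, with $f(0)=0$, is continuous but is not Lipschitz at the origin. The Cauchy theory rests on the inequality of \textsc{Cazenave} and \textsc{Haraux}~\cite{CH},
\begin{equation}\label{eq:CH}
\bigl|\Im\bigl((f(z_1)-f(z_2))\,\overline{(z_1-z_2)}\bigr)\bigr|\le 2|z_1-z_2|^2,
\end{equation}
which gives stability in $L^2$. Following the idea of \textsc{Kato}~\cite{Kato} of trading two space derivatives for one time derivative, one can also propagate $H^2$ regularity. We refer for this to \textsc{Carles} and \textsc{Gallagher}~\cite{CG} and to \textsc{Hayashi} and \textsc{Ozawa}~\cite{HO}.
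\medskip

Beyond $H^2$, the zeros of the solution matter. \textsc{Chauleur} and \textsc{Ferriere}~\cite{CF} studied odd solutions with a simple zero at the origin. They proved that $H^s$ regularity is lost at once if $s>\frac72$, and that $H^3$ regularity persists for the Neumann problem if there is no other zero. Their proof of persistence, the only one we know of, occupies Sections~4 to~6 of~\cite{CF}. It rewrites \eqref{logNLS} as a nonlocal equation for $\partial_xu$, studies a Schr\"odinger group with logarithmic potential, establishes Moser-type estimates for the nonlocal terms, and runs fixed-point and continuation arguments at two levels of regularity.
\medskip

We show that none of these steps is needed. For functions that vanish linearly at one common point, \eqref{eq:CH} has an analogue for first derivatives (Lemma~\ref{lem:key}): the unbounded factor $\log|u|^2$ is real and drops out, and the remaining singular term is controlled by Hardy's inequality. This gives stability in $H^1$. Applied to $u$ and its time translates, it yields $\partial_tu\in H^1$, and then $u\in H^3$ by the equation. The passage from stability to time regularity is a classical device of semigroup theory, see \cite[Section~6.1]{Pazy}. The new ingredient is the estimate to which we apply it.
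\medskip

For power nonlinearities $|u|^{p-1}u$, \textsc{Cazenave}, \textsc{Dickstein} and \textsc{Weissler}~\cite{CDW} had already used odd data with a simple zero to obstruct high regularity. \textsc{Pineau} and \textsc{Taylor}~\cite{PT} proved non-existence for $s\ge p+\frac52$ in the subcritical range, endpoint included, and showed that this threshold is sharp for $p\ge\frac32$. The value $\frac72$ formally corresponds to $p=1$. Our proof of the loss of regularity uses the same mechanism as these works and~\cite{CF}, but does not differentiate the nonlinearity.
\medskip

Section~\ref{sec:main} fixes the setting and states the results. The two theorems of~\cite{CF} are proved in Sections~\ref{sec:loss} and~\ref{sec:H3}, which can be read independently. Section~\ref{sec:frac} is a complement on fractional regularity, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Functional setting and main results}\label{sec:main}

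\subsection{Notations}
We write $\langle g,h\rangle=\int_\Omega g\overline h\dd x$ and $\|g\|=\|g\|_{L^2(\Omega)}$. Primes denote derivatives in $x$, and $\Delta=\partial_x^2$. The letter $\omega$ stands for a bounded interval $(-x_0,x_0)\subset\Omega$, possibly $\Omega$ itself. When $\Omega=(-a,a)$, we set as in~\cite{CF}
\begin{gather*}
D_\Neu=\{\phi\in H^2(\Omega)\mid \phi'(\pm a)=0\},\\
\mathcal D=\{\phi\in D_\Neu\mid \phi\text{ odd},\ \phi'(0)\ne0,\ \phi(x)\neq0\text{ for }0<|x|\le a\}.
\end{gather*}

\subsection{Background on logarithmic Schr\"odinger equations}\label{sec:background}
By a \emph{solution} we mean a function $u$ such that $u(0)=\varphi$,
\begin{equation}\label{eq:class}
u\in L^\infty_\loc(\R;H^2(\omega))\cap W^{1,\infty}_\loc(\R;L^2(\omega))\quad\text{for every }\omega,
\end{equation}
and the equation holds almost everywhere. The theorems of~\cite{CF} concern the solution provided by the $H^2$ Cauchy theory in one of the following settings (see \cite{HO,CaFe} and \cite[Section~2.2]{CF}):
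\begin{itemize}
\item $\Omega=\R$, with $\varphi\in H^2(\R)$ and $f(\varphi)\in L^2(\R)$;
\item $\Omega=(-a,a)$, with Dirichlet, Neumann or periodic conditions and $\varphi$ in the domain of the corresponding Laplacian;
\item $\Omega=\R$ and $\lambda>0$, with $\varphi$ of finite logarithmic Gross--Pitaevskii energy and $\varphi''\in L^2(\R)$.
\end{itemize}
In each case this solution is unique and satisfies \eqref{eq:class}. If $\varphi$ is odd, then so is $u(t)$, because $-u(t,-x)$ solves the same problem. We take nothing else from the Cauchy theory.

Let us record three consequences of \eqref{eq:class}. First, $u$ is continuous in $L^2(\omega)$ and locally bounded in $H^2(\omega)$. Hence it is weakly continuous in $H^2(\omega)$ and, by compact embedding, $u\in\mathcal C(\R;\mathcal C^1(\overline\omega))$. Second, $\partial_tu=i(\Delta u-\lambda f(u))$ is then defined for every $t$ and is weakly continuous in $L^2(\omega)$. Difference quotients being time averages of $\partial_tu$, we get
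\begin{equation}\label{eq:quotient}
\frac{u(t+h)-u(t)}h\rightharpoonup\partial_tu(t)\quad\text{in }L^2(\omega)\text{ as }h\to0,\text{ for every }t.
\end{equation}
Third, if $u$ is odd, then
\begin{equation}\label{eq:q}
u(t,x)=x\,q(t,x),\qquad\text{where}\quad q(t,x)=\int_0^1\partial_xu(t,\theta x)\dd\theta
\end{equation}
is continuous on $\R\times\overline\omega$ and $q(t,0)=\partial_xu(t,0)$. This is the function called $\mathcal V[\partial_xu]$ in~\cite{CF}. For $x\neq0$ we have
\begin{equation}\label{eq:split}
f(u)=q\,x\log x^2+x f(q).
\end{equation}

\subsection{Main results}
The first statement is the loss of regularity.

\begin{theorem}\label{th:loss}
Let $u$ be an odd solution of \eqref{logNLS} with $\varphi'(0)\ne0$. Then, for all $T>0$ and all $\omega$, we have $u\notin L^1((0,T);H^{7/2}(\omega))$. In particular, $u\notin L^\infty((0,T);H^s(\omega))$ for every $s\ge\frac72$.
\end{theorem}

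This contains \cite[Theorem~2.4]{CF}, in all three settings, and adds the endpoint $s=\frac72$.

Now let $\Omega=(-a,a)$ and $\varphi\in\mathcal D$, and let $u$ be the solution with Neumann boundary conditions. By \eqref{eq:q}, $u(t)\in\mathcal D$ if and only if $q(t,\cdot)$ has no zero in $[-a,a]$. Since $q$ is continuous, the set of such times is open. We call $I_*$ its connected component containing $0$.

\begin{theorem}\label{th:H3}
Let $\Omega=(-a,a)$ and $\varphi\in\mathcal D\cap H^3(\Omega)$, and let $u$ be the solution of \eqref{logNLS} with Neumann boundary conditions. Then $u(t)\in\mathcal D\cap H^3(\Omega)$ for all $t$ in the open interval $I_*\ni0$. Moreover,
\[
u\in\mathcal C(I_*;H^3(\Omega))\cap\mathcal C^1(I_*;H^1(\Omega)).
\]
\end{theorem}

This is \cite[Theorem~2.7]{CF}. It includes the refinement \cite[Proposition~6.14]{CF}, since $q$ vanishes somewhere in $[-a,a]$ at any finite endpoint of $I_*$.

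The last statement shows that the exponent in Theorem~\ref{th:loss} cannot be lowered. Together with that theorem, it answers the first question of \cite[Section~8]{CF}.

\begin{theorem}\label{th:frac}
In Theorem~\ref{th:H3}, assume also that $\varphi\in H^s(\Omega)$ with $3<s<\frac72$. Then $u\in\mathcal C(I_*;H^s(\Omega))$.
\end{theorem}

\section{Non-propagation of the $H^{7/2}$ regularity}\label{sec:loss}

\begin{proof}[Proof of Theorem~\ref{th:loss}]
Suppose that $u\in L^1((0,T);H^{7/2}(\omega))$, and fix $\tau\in(0,T)$. The function $G=\int_0^\tau\Delta u(t)\dd t$ belongs to $H^{3/2}(\omega)$ and is odd, so it is continuous and $G(0)=0$. Extend it to an element of $H^{3/2}(\R)$. For small $x\ne0$, Fourier inversion and the Cauchy--Schwarz inequality give
\[
|G(x)|=|G(x)-G(0)|\le C\|G\|_{H^{3/2}}\Bigl(\int_\R\frac{\min(4,x^2\xi^2)}{(1+\xi^2)^{3/2}}\dd\xi\Bigr)^{\frac12}\le C'|x|\,\bigl|\log|x|\bigr|^{\frac12}.
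\]
Integrate \eqref{logNLS} over $(0,\tau)$, use \eqref{eq:split}, and divide by $x\log x^2$:
\[
\lambda\int_0^\tau q(t,x)\dd t=\frac1{\log x^2}\Bigl(\frac{G(x)}x+iq(\tau,x)-iq(0,x)-\lambda\int_0^\tau f(q(t,x))\dd t\Bigr).
\]
Since $q$ and $f(q)$ are bounded on $[0,T]\times\overline\omega$, the right-hand side tends to $0$ as $x\to0$. Hence $\int_0^\tau q(t,0)\dd t=0$ for all $\tau\in(0,T)$. By continuity $\varphi'(0)=q(0,0)=0$, a contradiction.
\end{proof}

\section{Propagation of the $H^3$ regularity}\label{sec:H3}

Here $\Omega=(-a,a)$. Given $\alpha,M>0$, we set
\[
\mathcal K=\{\phi\in D_\Neu\mid \phi(0)=0,\ |\phi(x)|\ge\alpha|x|\text{ and }|\phi'(x)|\le M\text{ on }\Omega\},\qquad K=1+\frac{8M}\alpha.
\]
We will use Hardy's inequality
\begin{equation}\label{eq:Hardy}
\|z/x\|\le2\|z'\|\qquad\text{for }z\in H^1(\Omega)\text{ with }z(0)=0.
\end{equation}
It follows from $z(x)/x=\int_0^1z'(\theta x)\dd\theta$ and $\|z'(\theta\,\cdot)\|\le\theta^{-1/2}\|z'\|$.

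\subsection{Stability estimates}

\begin{lemma}\label{lem:key}
The map $\phi\mapsto f(\phi)$ sends $\mathcal K$ into $H^1(\Omega)$, continuously for the $\mathcal C^1$ topology on $\mathcal K$. If $\phi_1,\phi_2\in\mathcal K$ and $z=\phi_1-\phi_2$, then
\[
\bigl|\Im\bigl\langle f(\phi_1)'-f(\phi_2)',z'\bigr\rangle\bigr|\le K\|z'\|^2.
\]
\end{lemma}

\begin{proof}
For $\phi\in\mathcal K$, the function $f(\phi)$ is continuous, and it is $\mathcal C^1$ away from $0$ with
\[
f(\phi)'=(1+\log|\phi|^2)\,\phi'+\frac{\phi}{\overline\phi}\,\overline{\phi'}.
\]
As $\alpha|x|\le|\phi(x)|\le M|x|$, this is bounded by $C(1+|\log|x||)\in L^2(\Omega)$, uniformly on $\mathcal K$. Thus $f(\phi)\in H^1(\Omega)$, and continuity follows by dominated convergence. Subtracting the formulas for $\phi_1$ and $\phi_2$, we get
\begin{gather*}
f(\phi_1)'-f(\phi_2)'=(1+\log|\phi_1|^2)\,z'+\frac{\phi_1}{\overline{\phi_1}}\,\overline{z'}+R,\\
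R=\bigl(\log|\phi_1|^2-\log|\phi_2|^2\bigr)\phi_2'+\frac{z\overline{\phi_2}-\overline z\phi_2}{\overline{\phi_1}\,\overline{\phi_2}}\,\overline{\phi_2'}.
\end{gather*}
Both coefficients in $R$ are at most $2|z|/\min(|\phi_1|,|\phi_2|)$ in modulus. Hence $|R|\le\frac{4M}\alpha|z/x|$, and $\|R\|\le\frac{8M}\alpha\|z'\|$ by \eqref{eq:Hardy}. Now take the scalar product with $z'$. The first term gives a real number, the second is bounded by $\|z'\|^2$, and the third by $\frac{8M}\alpha\|z'\|^2$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $J$ be an interval containing $0$, and let $g\in H^1(\Omega)$. Let $v_1,v_2:J\to\mathcal K$ be bounded in $H^2(\Omega)$ and Lipschitz in $L^2(\Omega)$, with
\[
i\partial_tv_1+\Delta v_1=\lambda f(v_1),\qquad i\partial_tv_2+\Delta v_2=\lambda f(v_2)+g
\]
for almost every $t$. Then $z=v_1-v_2$ satisfies, with $L=|\lambda|K$,
\[
\|\partial_xz(t)\|\le e^{L|t|}\bigl(\|\partial_xz(0)\|+|t|\,\|g'\|\bigr)\qquad\text{for all }t\in J.
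\]
\end{lemma}

\begin{proof}
Let $E(t)=\|\partial_xz(t)\|^2$. By the Neumann condition,
\[
E(t)-E(\tau)=-\Re\langle z(t)-z(\tau),\Delta z(t)+\Delta z(\tau)\rangle.
\]
So $E$ is Lipschitz. Since $\Delta z$ is weakly continuous in $L^2$, we also get $\frac{\mathrm d}{\mathrm dt}E=-2\Re\langle\partial_tz,\Delta z\rangle$ for almost every $t$. Now $\partial_tz=i\Delta z-iF$, where $F=\lambda(f(v_1)-f(v_2))-g$ takes values in $H^1(\Omega)$. Integrating by parts and using Lemma~\ref{lem:key}, we find
\[
\Bigl|\frac{\mathrm dE}{\mathrm dt}\Bigr|=2|\Im\langle F,\Delta z\rangle|=2|\Im\langle\partial_xF,\partial_xz\rangle|\le2LE+2\|g'\|\sqrt E.
\]
For $\varepsilon>0$, the function $Y=\sqrt{E+\varepsilon}$ therefore satisfies $|\frac{\mathrm d}{\mathrm dt}Y|\le LY+\|g'\|$. Apply Gronwall's lemma and let $\varepsilon\to0$.
\end{proof}

\subsection{Difference quotients and conclusion}

\begin{proof}[Proof of Theorem~\ref{th:H3}]
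Let $J\ni0$ be a bounded open interval with $\overline J\subset I_*$. Take $\alpha=\min|q|>0$ and $M=\max|\partial_xu|$ over $\overline J\times[-a,a]$, so that $u(t)\in\mathcal K$ for $t\in J$. Since $\varphi\in\mathcal K\cap H^3$, Lemma~\ref{lem:key} gives
\[
g:=\varphi''-\lambda f(\varphi)=-i\partial_tu(0)\in H^1(\Omega).
\]
The time-independent function $v_2=\varphi$ solves the second equation of Lemma~\ref{lem:stab} with this $g$. Let $t,h,t+h\in J$. We apply that lemma first to the pair $(u(\cdot+h),u)$, with no source term, and then to the pair $(u,\varphi)$:
\[
\|\partial_x(u(t+h)-u(t))\|\le e^{L|t|}\|\partial_x(u(h)-\varphi)\|\le|h|\,e^{L(|t|+|h|)}\|g'\|.
\]
Divide by $|h|$ and let $h\to0$. By \eqref{eq:quotient} and weak lower semicontinuity, $\partial_tu(t)\in H^1(\Omega)$ and
\begin{equation}\label{eq:main}
\|\partial_x\partial_tu(t)\|\le e^{L|t|}\|\partial_x\partial_tu(0)\|.
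\end{equation}
Hence $\Delta u(t)=\lambda f(u(t))-i\partial_tu(t)\in H^1(\Omega)$. This proves that $u(t)\in\mathcal D\cap H^3(\Omega)$ for all $t\in J$.

For continuity in time we use the argument of \cite{KL}, as in \cite{HO}. We now know that any $t_0\in J$ can serve as initial time, so \eqref{eq:main} becomes
\[
\|\partial_x\partial_tu(t)\|\le e^{L|t-t_0|}\|\partial_x\partial_tu(t_0)\|.
\]
As $t\to t_0$, $\partial_tu(t)$ stays bounded in $H^1$ and converges weakly in $L^2$ to $\partial_tu(t_0)$. The convergence is thus weak in $H^1$ and strong in $L^2$, and the last inequality makes it strong in $H^1$. Since $f(u)\in\mathcal C(J;H^1)$ by Lemma~\ref{lem:key}, the equation gives $\Delta u\in\mathcal C(J;H^1)$. The intervals $J$ exhaust $I_*$, so the proof is complete.
\end{proof}

\section{Fractional regularity}\label{sec:frac}

This section plays no part in the two proofs above. It borrows from \cite[Section~4]{CF} the idea of putting the logarithmic potential into the linear part, but applies it to the linear equation satisfied by $\partial_tu$. We use the interpolation identity \cite{Grisvard,Seeley}
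\begin{equation}\label{eq:interp}
[L^2(\Omega),D_\Neu]_{\sigma/2}=H^\sigma(\Omega),\qquad0<\sigma<\tfrac32.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:frac}]
Let $\sigma=s-2\in(1,\frac32)$ and $w=\partial_tu$. By Theorem~\ref{th:H3}, \eqref{eq:q} and Minkowski's inequality, $q\in\mathcal C(I_*;H^2)$. As $q$ does not vanish, $f(q)$, $\log|q|^2$ and $q/\overline q$ also belong to $\mathcal C(I_*;H^2)$. Next, $x\log x^2\in H^\sigma(\Omega)$, because after a smooth cutoff its Fourier transform is $O(|\xi|^{-2})$. Since $H^\sigma(\Omega)$ is an algebra, \eqref{eq:split} gives $f(u)\in\mathcal C(I_*;H^\sigma)$. By the equation, $w(0)\in H^\sigma$, and it suffices to prove that $w\in\mathcal C(I_*;H^\sigma)$.

For every $\varepsilon>0$ and $\phi\in D_\Neu$, we have
\[
\|\phi\log x^2\|\le C\|\phi\|_{L^\infty}\le\varepsilon\|\phi''\|+C_\varepsilon\|\phi\|.
\]
By the Kato--Rellich theorem, $A=-\Delta+\lambda\log x^2$ is self-adjoint on $D_\Neu$, and its graph norm is equivalent to the $H^2$ norm. Thus $e^{-itA}$ is a strongly continuous group on $L^2$ and on $D_\Neu$, hence on $H^\sigma$ by \eqref{eq:interp}.

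By \eqref{eq:split}, $i\partial_tu=Au+\lambda N$ with $N=xf(u/x)$. Since $u\in\mathcal C^1(I_*;H^1)$, the chain rule at each $x\neq0$ shows that $N\in\mathcal C^1(I_*;L^2)$, with
\[
\partial_tN=(1+\log|q|^2)\,w+\frac q{\overline q}\,\overline w=:B(t)w.
\]
Differentiating Duhamel's formula $u(t)=e^{-itA}\varphi-i\lambda\int_0^te^{-i\tau A}N(t-\tau)\dd\tau$, we obtain
\[
w(t)=e^{-itA}w(0)-i\lambda\int_0^te^{-i(t-\tau)A}B(\tau)w(\tau)\dd\tau.
\]
The $\R$-linear operators $B(t)$ are bounded, and continuous in $t$, on both $X=L^2$ and $X=H^\sigma$. By Picard iteration, this linear integral equation has exactly one solution in $\mathcal C(I_*;X)$ for each of the two spaces. The solution for $X=H^\sigma$ is also a solution for $X=L^2$, so it equals $w$.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conclusion}

For the Neumann problem with data in $\mathcal D$, regularity $H^s$ with $s\geq3$ is propagated on $I_*$ exactly when $s<\frac72$. In Section~\ref{sec:H3}, oddness serves only to keep the zero of $u$ in place, so that $u(t+h)-u(t)$ vanishes there and Hardy's inequality applies. This fails when zeros move, appear or disappear. We leave open whether $H^3$ regularity persists beyond $I_*$, and whether it is propagated for data without symmetry.

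\end{document}
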